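\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\mean{\mathbin{\#}}

\begin{document}
\baselineskip=15pt
\allowdisplaybreaks

\title{On nested matrix inequalities of Furuta type and the power means:
the best possible exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $V$ be obtained from a matrix $B>0$ by any finite sequence of the operations
$X\mapsto A^{r/2}XA^{r/2}$ and $X\mapsto X^s$, and let $A^D$ be its value at $B=A$. When all
exponents are positive, we determine exactly when $B\le A$ implies $V\le A^D$. The same
condition characterizes the corresponding nested inequality between the power means. We
also allow real $r$ when the powers larger than one precede those smaller than one, and give
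a necessary and sufficient condition outside finitely many hyperplanes. Both theorems hold
for any number of exponents, and they contain the Furuta and grand Furuta inequalities. The
main work is the construction of counterexamples, which use long chains of eigenvalues.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:} Primary 15A45, 47A63, 47A64

\medskip\noindent
{\it Key Words and Phrases:} Matrix, Furuta inequality, power mean, geometric mean,
positive linear map, log-majorization
\end{abstract}

\section{Introduction}

Matrices are complex and of arbitrary size, and $A>0$ means that $A$ is positive definite.
Fix positive numbers $s_1,\dots,s_n$ and real numbers $r_1=0,r_2,\dots,r_n$. For $A,B>0$ put
$$
V_0:=B,\qquad V_k:=\bigl(A^{r_k/2}V_{k-1}A^{r_k/2}\bigr)^{s_k}.
$$
If $B=A$ then $V_k=A^{D_k}$, where $D_0:=1$ and $D_k:=s_k(D_{k-1}+r_k)$. Our subject is the
order preserving inequality
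\begin{equation}\label{F-1.1}
B\le A\quad\Longrightarrow\quad V_n\le A^{D_n}.
\end{equation}
Its cases $n=1,2,3$ include the L\"owner--Heinz inequality, the Furuta inequality \cite{F1},
and the grand Furuta inequality \cite{F2}, which in turn contains the Ando--Hiai inequality
\cite{AH}. Longer inequalities of this form were found in \cite{F3,IK}; see also \cite{KW}.
In the converse direction, Tanahashi proved that Furuta's range is best possible \cite{T1},
and that the outer exponent of the grand Furuta inequality cannot be increased \cite{T3}
(see also \cite{FMN}). We know of no earlier necessary and sufficient condition for
arbitrary $n$.

Audenaert and Hiai \cite{AuH} settled the analogous question for the power means. Let
$M(x):=(A^x+B^x)/2$, or more generally $M(x):=\Phi(A^x)$ for a unital positive linear map
$\Phi$. They showed that $M(p)^{1/p}\le M(q)^{1/q}$ holds only for the exponents supplied by
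Choi's inequality \cite{Ch} and the L\"owner--Heinz inequality. To relate the two questions,
write
$$
X\mean_sY:=X^{1/2}(X^{-1/2}YX^{-1/2})^sX^{1/2},\qquad s\in\bR,
$$
and set $c_k:=-(r_1+\dots+r_k)$ and $d_k:=D_k+c_k$, with $d_0:=1$. The nested inequality
between the power means that corresponds to \eqref{F-1.1} is
\begin{equation}\label{F-1.2}
Y_n\ge M(d_n),\qquad\mbox{where}\quad Y_0:=M(1),\quad Y_k:=M(c_k)\mean_{s_k}Y_{k-1}.
\end{equation}
For $n=1$ this is the Jensen inequality $M(1)^s\ge M(s)$.

We prove that, when $r_2,\dots,r_n>0$, each of \eqref{F-1.1} and \eqref{F-1.2} holds for all
matrices if and only if
\begin{equation}\label{F-1.3}
D_n\le D_k+r_{k+1}+\dots+r_n\qquad(0\le k<n).
\end{equation}
Thus every true inequality \eqref{F-1.1} with positive exponents comes from iterating
Furuta's argument. A second theorem treats $r_k$ of either sign, as in the grand Furuta
inequality.

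Section 2 gives the affirmative results and states the two main theorems. Section 3
contains the counterexamples, which prove the converse statements.

\section{Results and motivation}

With $X_0:=B$ and $X_k:=A^{c_k/2}V_kA^{c_k/2}$ we have
\begin{equation}\label{F-2.1}
X_k=A^{c_k}\mean_{s_k}X_{k-1},\qquad d_k=(1-s_k)c_k+s_kd_{k-1}.
\end{equation}
A {\it word} is a list of real numbers $d_0,c_1,\dots,c_n$ and positive numbers
$s_1,\dots,s_n$. We call $c_k$ the {\it centers} and $d_k$ the {\it degrees}. The word is
{\it valid} if $X_0\le A^{d_0}$ implies $X_n\le A^{d_n}$ for all $A,X_0>0$. So \eqref{F-1.1}
says that a word with $d_0=1$ and $c_1=0$ is valid, and these values are assumed unless we
say otherwise. Congruence by a power of $A$ shows that validity is unchanged when a constant
is added to all centers and degrees.

The hypothesis $r_2,\dots,r_n>0$ means that $c_1>\dots>c_n$, and \eqref{F-1.3} means that
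$d_n=\min_kd_k$. Our second class consists of the {\it unimodal} words, those with
$$
s_1,\dots,s_m>1>s_{m+1},\dots,s_n\qquad\mbox{for some }1\le m<n.
$$
For these the relevant condition is
\begin{equation}\label{F-2.2}
\begin{cases}
c_i\le1\ \mbox{ for all }i\le m,\\
d_l\le1\ \mbox{ for some }l>m,\mbox{ and for the least such }l,\\
c_j\le c_i\ \mbox{ whenever }i\le m<j\le l\mbox{ and }d_{i-1}<d_{j-1}.
\end{cases}
\end{equation}
The first line implies $1=d_0<d_1<\dots<d_m$.

A {\it geodesic} is a curve $\gamma(x)=T^*Z^xT$, $x\in\bR$, with $T$ invertible and $Z>0$.
It satisfies $\gamma((1-s)a+sb)=\gamma(a)\mean_s\gamma(b)$, and its values at two distinct
points can be prescribed freely and determine it. We use the identity
$(X\mean_sY)^{-1}=X^{-1}\mean_sY^{-1}$ and the following standard facts (see \cite{KA}), in
which $\gamma,\gamma'$ are geodesics.
\begin{itemize}
\item[(P1)] If $\gamma\le\gamma'$ at $a$ and at $b$, then $\gamma\le\gamma'$ on $[a,b]$.
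This is the monotonicity of $\mean_s$ for $0\le s\le1$.
\item[(P2)] If $\gamma(a)=\gamma'(a)$ and $\gamma(x)\le\gamma'(x)$, then
$\gamma(2a-x)\ge\gamma'(2a-x)$. Indeed, $\gamma(2a-x)=\gamma(a)\gamma(x)^{-1}\gamma(a)$.
\item[(P3)] $\langle v,(X\mean_sY)v\rangle\le\langle v,Xv\rangle^{1-s}\langle v,Yv\rangle^s$
for $0\le s\le1$ and every vector $v$.
\end{itemize}

The next lemma is the Furuta inequality and the grand Furuta inequality in the mean theoretic
form due to Kamei and Fujii \cite{Ka,FK}. We include the short proof.

\begin{lemma}\label{L-2.1}
Let $\Gamma$ be a geodesic, $X>0$ and $c<e\le d$. For $t<d$ let $\beta_t$ be the geodesic
with $\beta_t(t)=\Gamma(t)$ and $\beta_t(d)=X$. Assume that $\beta_c(e)\le\Gamma(e)$.
\begin{itemize}
\item[\rm(a)] If $t\le c$, then $\beta_t\le\beta_c$ on $[c,d]$ and $\beta_t\le\Gamma$ on
$[t,e]$.
\item[\rm(b)] Let $c\le t\le e$ and $t<d\le d'$. If $\beta'$ is the geodesic with
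$\beta'(c)=\Gamma(c)$ and $\beta'(d')=\beta_t(d')$, then $\beta'\le\beta_c$ on $[c,d]$.
\end{itemize}
\end{lemma}

\begin{proof}
By (P1), $\beta_c\le\Gamma$ on $[c,e]$.

(a) If $2c-e\le t\le c$, then $\beta_c(t)\ge\Gamma(t)=\beta_t(t)$ by (P2). Hence
$\beta_t\le\beta_c$ on $[t,d]$. In particular $\beta_t(e)\le\Gamma(e)$, so the argument can
be repeated with $t$ in place of $c$. Finitely many repetitions reach any $t\le c$.

(b) Since $\beta_c(t)\le\Gamma(t)=\beta_t(t)$, we have $\beta_c\le\beta_t$ on $[t,d]$. If
$d'\le2d-t$, then (P2) gives $\beta_t(d')\le\beta_c(d')$, so $\beta'\le\beta_c$ on $[c,d']$.
Hence the argument can be repeated with $(\beta_t(d'),d')$ in place of $(X,d)$. Finitely many
repetitions reach any $d'$.
\end{proof}

For decreasing centers we shall need an affirmative result that tolerates errors.

\begin{lemma}\label{L-2.2}
Consider any word with $d_0>c_1>\dots>c_n$, and put $e:=\min_kd_k$. There is a $\kappa\ge1$,
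depending only on the word, with the following property. Let $\Gamma$ be a geodesic, let
$\mu\ge1$, and suppose that
$$
0<Y_0\le\mu\Gamma(d_0),\qquad\mu^{-1}\Gamma(c_k)\le C_k\le\mu\Gamma(c_k)\quad(1\le k\le n).
$$
Put $Y_k:=C_k\mean_{s_k}Y_{k-1}$, and let $\gamma_k$ be the geodesic with $\gamma_k(c_k)=C_k$
and $\gamma_k(d_k)=Y_k$. Then $\gamma_n(e)\le\mu^\kappa\Gamma(e)$.
\end{lemma}

\begin{proof}
Put $e_k:=\min\{d_0,\dots,d_k\}$. Then $c_k<e_k\le d_k$, and also
$\gamma_k(d_{k-1})=Y_{k-1}$. We show by induction that
$\gamma_k(e_k)\le\mu^{\kappa_k}\Gamma(e_k)$ for constants $\kappa_k\ge1$. For $k=1$ this
follows from (P1).

Assume it for $k$, and define $\beta_t$ as in Lemma \ref{L-2.1} with $X=Y_k$ and $d=d_k$. By
(P1), $\beta_{c_k}(e_k)\le\mu\gamma_k(e_k)\le\mu^{\kappa_k+1}\Gamma(e_k)$. Multiplying $Y_k$ by
$\rho>0$ multiplies $\beta_t(e_k)$ by $\rho^{(e_k-t)/(d_k-t)}$. So Lemma \ref{L-2.1}\,(a)
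applies to $\mu^{-\kappa'}Y_k$, where $\kappa':=(\kappa_k+1)(d_k-c_k)/(e_k-c_k)$. It gives
$\beta_{c_{k+1}}(e_k)\le\mu^{\kappa'}\Gamma(e_k)$. By (P1) again,
$\gamma_{k+1}(e_k)\le\mu\beta_{c_{k+1}}(e_k)$. Thus $\gamma_{k+1}\le\mu^{\kappa'+1}\Gamma$ at
$c_{k+1}$ and at $e_k$, and therefore at $e_{k+1}$.
\end{proof}

The following sufficient conditions are obtained by iterating the known inequalities, in the
manner of \cite{F3,IK}.

\begin{thm}\label{T-2.3}
Inequality \eqref{F-1.1} holds if $r_2,\dots,r_n>0$ and \eqref{F-1.3} is satisfied. It also
holds if the word is unimodal and \eqref{F-2.2} is satisfied.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{L-2.2} with $\Gamma(x)=A^x$ and $\mu=1$.

For the second, let $k\le m$ and put $\bar c_k:=\min\{c_1,\dots,c_k\}$. Let $\Gamma_k$ be the
geodesic with $\Gamma_k(\bar c_k)=A^{\bar c_k}$ and $\Gamma_k(d_k)=X_k$. Then
$\Gamma_1(1)=B\le A$, and by induction
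\begin{equation}\label{F-2.3}
\Gamma_k\le\Gamma_{k-1}\ \mbox{ on }[1,d_{k-1}],\qquad\Gamma_k(1)\le A.
\end{equation}
Here Lemma \ref{L-2.1} is used with $e=1$, part (a) if $c_k\le\bar c_{k-1}$ and part (b)
otherwise.

We claim that for $m\le j<l$ one has $X_j\le\Gamma_i(d_j)$, where $i\le m$ is determined by
$d_{i-1}<d_j\le d_i$. This is clear for $j=m$. Suppose it holds for $j-1$, with index $i$.
Then $c_j\le\bar c_i$ by \eqref{F-2.2}. Let $\beta$ be the geodesic with $\beta(c_j)=A^{c_j}$
and $\beta(d_{j-1})=\Gamma_i(d_{j-1})$. We have $c_j<d_j<d_{j-1}$, and $X_j\le\beta(d_j)$ by
(P1). By Lemma \ref{L-2.1}\,(a), $\beta\le\Gamma_i$ on $[1,d_{j-1}]$ and $\beta(x)\le A^x$ on
$[c_j,1]$. If $j<l$, the claim for $j$ follows from \eqref{F-2.3}. If $j=l$, we get
$X_l\le A^{d_l}$, and the remaining steps preserve this inequality by (P1).
\end{proof}

Our main results are the two converses.

\begin{thm}\label{T-2.4}
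Let $n\ge1$, $s_1,\dots,s_n>0$ and $r_2,\dots,r_n>0$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{F-1.1} holds for all $A,B>0$;
\item[\rm(ii)] \eqref{F-1.2} holds for $M(x)=\Phi(A^x)$, for all $A>0$ and all unital
positive linear maps $\Phi$;
\item[\rm(iii)] \eqref{F-1.2} holds for $M(x)=(A^x+B^x)/2$, for all $A,B>0$;
\item[\rm(iv)] condition \eqref{F-1.3} is satisfied.
\end{itemize}
\end{thm}

\begin{thm}\label{T-2.5}
Consider a unimodal word with real centers such that $c_j\ne c_i$ whenever
$2\le i\le m<j\le n$. Then \eqref{F-1.1} holds for all $A,B>0$ if and only if \eqref{F-2.2}
is satisfied.
\end{thm}

We add some remarks on the scope of these theorems.

(1)\enspace For $n=2$, the equivalence of (i) and (iv) is the theorem of Furuta and Tanahashi
\cite{F1,T1}. For $m=n-1$, condition \eqref{F-2.2} reads $c_n\le c_i\le1$ for all $i<n$, and
$d_n\le1$. This case includes the grand Furuta inequality, where
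$(c_1,c_2,c_3)=(0,t,t-r)$, and its extensions in \cite{F3,IK}.

(2)\enspace By homogeneity and the antisymmetric tensor technique of \cite{AH}, inequality
\eqref{F-1.1} is equivalent to the log-majorization
$$
A^{-d_n/2}X_nA^{-d_n/2}\prec_{\log}\bigl(A^{-1/2}X_0A^{-1/2}\bigr)^{s_1\cdots s_n}
\qquad(A,X_0>0).
$$
In a unimodal word, $X_0$ and $X_n$ are two iterated weighted geometric means of the single
matrix $X_m$ with powers of $A$. So Theorem \ref{T-2.5} decides the log-majorizations of
Ando--Hiai type between such means.

(3)\enspace The assumption on the centers in Theorem \ref{T-2.5} cannot be dropped. Take
$m=2$ and centers $(0,t,-1,t,0)$ with $0<t\le1$, and let $d_3>d_4>d_1$ and $d_5=1$. Then
\eqref{F-2.2} fails. Let $\gamma_k$ be the geodesic through $A^{c_k}$ and $X_k$. Theorem
\ref{T-2.3} gives $\gamma_3(t)\le A^t=\gamma_2(t)$. Hence $X_3\le\gamma_2(d_3)$ and
$X_4\le\gamma_2(d_4)$ by (P1), and $X_5\le A$ by Lemma \ref{L-2.1}\,(b). So this word is valid.

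(4)\enspace We do not classify all words. Those in which some $r_k$ is negative and a power
larger than one follows a power smaller than one, such as the words of \cite{T2}, are not
covered. Also, the counterexamples of \cite{AuH,T1} are $2\times2$, whereas the size of ours
depends on the word and is unbounded. We do not know whether a fixed size would suffice.

\section{Counterexamples}

We first show that a valid word remains valid when $A^x$ is replaced by a much more flexible
curve. Section 3.2 then proves Theorem \ref{T-2.4}, and Sections 3.3--3.5 prove Theorem
\ref{T-2.5}.

\subsection{Passage to positive linear maps}

A {\it moment curve} is a function $M(x)=T^*Z^{-x}T$, where $Z>0$ and $T$ is an injective,
possibly rectangular, matrix. Every finite sum $\sum_ia_i^xH_i$ with $a_i>0$, $H_i\ge0$ and
$\sum_iH_i>0$ is a moment curve, as one sees by stacking the matrices $H_i^{1/2}$. In
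particular, $\Phi(A^x)$ is a moment curve.

\begin{lemma}\label{L-3.1}
Consider a valid word with arbitrary $d_0,c_1$, and let $C(x):=M(x)^{-1}$ for a moment curve
$M$. If $0<X_0\le C(d_0)$ and $X_k:=C(c_k)\mean_{s_k}X_{k-1}$, then $X_n\le C(d_n)$.
\end{lemma}

\begin{proof}
The matrix $U:=Z^{-x/2}TC(x)^{1/2}$ is an isometry, and for $X>0$,
$$
Z^{-x/2}(TXT^*)Z^{-x/2}=U\bigl(C(x)^{-1/2}XC(x)^{-1/2}\bigr)U^*.
$$
Hence $TXT^*\le Z^x$ if and only if $X\le C(x)$, and
$$
Z^x\mean_s(TXT^*)=T\bigl(C(x)\mean_sX\bigr)T^*\qquad(s>0).
$$
Since all $s_k>0$, validity extends by continuity to positive semidefinite initial matrices.
Apply it to $Z$ and $TX_0T^*$.
\end{proof}

Taking inverses, we obtain (i)$\Rightarrow$(ii) in Theorem \ref{T-2.4}. The implication
(ii)$\Rightarrow$(iii) is immediate, and (iv)$\Rightarrow$(i) is in Theorem \ref{T-2.3}.

Moreover, (iii) implies \eqref{F-1.2} for every moment curve. Indeed, \eqref{F-1.2} is
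invariant under congruence, so we may assume that $T$ is an isometry. Put $W:=2TT^*-I$,
$A:=Z^{-1}$ and $B:=WAW$. Then $(A^x+B^x)/2$ is block diagonal, and its block on the range of
$T$ is unitarily equivalent to $M(x)$. To finish the proof of Theorem \ref{T-2.4} it
therefore suffices to find a moment curve violating \eqref{F-1.2} whenever \eqref{F-1.3}
fails.

\subsection{Case $c_1>\dots>c_n$ and $d_n>\min_kd_k$}

Choose $k<n$ such that $e:=d_k$ is the smallest degree. Put $a:=c_{k+1}$. Put $b:=c_k$ if
$k\ge1$, and $b:=d_0$ if $k=0$. Then
$$
c_n,\dots,c_{k+1}\le a<b\le c_k,\dots,c_1,d_0,\qquad b\le e<d_n.
$$
We construct a moment curve that follows one geodesic for $x\ge b$ and another for $x\le a$,
where the two geodesics nearly meet at $x=e$.

Let $K>0$ be a large number, and define affine functions
$$
m_0(x):=0,\qquad m_i(x):=K(e-a)-(K+i-1)(x-a)\quad(i\ge1).
$$
Note that $m_1(x)=K(e-x)$. Choose $L\ge2$ with $m_L(b)\le0$. We work on the space
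$$
H:=\{\phi\in\bC^{L+1}:\phi_0+\dots+\phi_L=0\}
$$
and identify matrices on $H$ with quadratic forms. Put $\sigma_i:=\phi_i+\dots+\phi_L$. For
$\lambda>1$ define
\begin{gather*}
M(x)[\phi]:=\sum_{i=0}^L\lambda^{m_i(x)}|\phi_i|^2,\\
\Gamma_+(x)[\phi]:=\sum_{i=0}^{L-1}\lambda^{m_i(x)}|\phi_i|^2,\qquad
\Gamma_-(x)[\phi]:=\sum_{i=1}^L\lambda^{m_i(x)}|\sigma_i|^2.
\end{gather*}
Then $M$ is a moment curve. Both $\Gamma_+$ and $\Gamma_-$ are geodesics, because
$(\phi_0,\dots,\phi_{L-1})$ and $(\sigma_1,\dots,\sigma_L)$ are coordinate systems on $H$.

\begin{lemma}\label{L-3.2}
For all sufficiently large $\lambda$,
\begin{align}
\lambda^{-1}\Gamma_+(x)&\le M(x)\le\lambda\Gamma_+(x)\qquad(x\ge b),\label{F-3.1}\\
\lambda^{-1}\Gamma_-(x)&\le M(x)\le\lambda\Gamma_-(x)\qquad(x\le a),\label{F-3.2}\\
\Gamma_+(e)&\le\lambda^{1+e-a}\,\Gamma_-(e).\label{F-3.3}
\end{align}
\end{lemma}

\begin{proof}
For $x\ge b$, the number $m_L(x)$ is the smallest of the $m_i(x)$. Since
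$|\phi_L|^2\le L\sum_{i<L}|\phi_i|^2$, we get $\Gamma_+(x)\le M(x)\le(L+1)\Gamma_+(x)$.

For $x\le a$ we have $m_0(x)\le m_1(x)\le\dots\le m_L(x)$. Hence
$$
\lambda^{m_i(x)}|\sigma_i|^2\le L\sum_{j\ge i}\lambda^{m_j(x)}|\phi_j|^2,
$$
so $\Gamma_-(x)\le L^2M(x)$. The relations
\begin{equation}\label{F-3.4}
\phi_0=-\sigma_1,\qquad\phi_i=\sigma_i-\sigma_{i+1}\ \ (1\le i<L),\qquad\phi_L=\sigma_L
\end{equation}
give $M(x)\le4\Gamma_-(x)$.

Finally, $m_0(e)=m_1(e)$ and $m_i(e)=m_{i+1}(e)+(e-a)$ for $i\ge1$. So \eqref{F-3.4} gives
$\Gamma_+(e)\le4\lambda^{e-a}\Gamma_-(e)$.
\end{proof}

Define $Y_0,\dots,Y_n$ by \eqref{F-1.2}. Below, $\kappa_1,\kappa_2\ge1$ depend only on the
word, and in particular not on $K$, $L$ or $\lambda$. Apply Lemma \ref{L-2.2} to the first $k$
steps, with $\Gamma=\Gamma_+$ and $\mu=\lambda$. This is allowed by \eqref{F-3.1}. Since $d_k$
is the smallest degree, the lemma and \eqref{F-3.3} give
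$$
Y_k\le\lambda^{\kappa_1}\Gamma_-(e).
$$
For $k=0$ this follows directly from \eqref{F-3.1} and \eqref{F-3.3}.

Next apply Lemma \ref{L-2.2} to the remaining steps, with $\Gamma=\Gamma_-$ and
$\mu=\lambda^{\kappa_1}$, using \eqref{F-3.2}. The geodesic $\gamma$ with $\gamma(c_n)=M(c_n)$
and $\gamma(d_n)=Y_n$ then satisfies $\gamma(e)\le\lambda^{\kappa_2}\Gamma_-(e)$. For
$\phi^0:=(-1,1,0,\dots,0)$ we have $\Gamma_-(e)[\phi^0]=1$, so
\begin{equation}\label{F-3.5}
\gamma(e)[\phi^0]\le\lambda^{\kappa_2}.
\end{equation}

Suppose now that $Y_n\ge M(d_n)$. Consider the rank one form
$Q[\phi]:=|\phi_0|^2=|\sigma_1|^2$. Then
$$
\gamma(d_n)\ge Q,\qquad\gamma(c_n)\ge\lambda^{K(e-c_n)-1}Q,
$$
the second inequality by \eqref{F-3.2}. Writing $Q=gg^*$, recall that $X\ge\rho Q$ is
equivalent to $\langle g,X^{-1}g\rangle\le1/\rho$. Hence (P3), applied to the inverses, yields
$$
\gamma(e)\ge\lambda^{(1-\theta)(K(e-c_n)-1)}Q,\qquad
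\theta:=\frac{e-c_n}{d_n-c_n}\in(0,1).
$$
Since $Q[\phi^0]=1$, comparison with \eqref{F-3.5} gives
$(1-\theta)(K(e-c_n)-1)\le\kappa_2$. This is false for large $K$, and Theorem \ref{T-2.4} is
proved.\qed

\subsection{Case of a unimodal word with $c_i>1$ for some $i\le m$}

We begin with a criterion, used here and in Section 3.4, for a unimodal word with arbitrary
$d_0,c_1$. Let $C(x)$ be diagonal in a fixed orthonormal basis. To each basis vector we assign
a function $\psi=\min_j\ell_j$, a minimum of finitely many affine functions, called its
{\it profile}. The corresponding diagonal entry is
$\bigl(\sum_j\lambda^{-\ell_j(x)}\bigr)^{-1}$. Then $C(x)^{-1}$ is a moment curve. One basis
vector $u$ has profile $0$ and diagonal entry $1$. Given $X_m>0$ depending on $\lambda$,
define
$$
X_{k-1}:=C(c_k)\mean_{1/s_k}X_k\quad(k\le m),\qquad
X_k:=C(c_k)\mean_{s_k}X_{k-1}\quad(k>m).
$$
The second formula then holds for every $k$, and all weights in the definition lie in
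$(0,1)$.

For a fixed vector $v\ne0$ put
$$
[v]_k:=\limsup_{\lambda\to\infty}\frac{\log\langle v,X_kv\rangle}{\log\lambda}.
$$
Define $[v]^*_k$, $\{v\}_x$ and $\{v\}^*_x$ in the same way with $X_k^{-1}$, $C(x)$ and
$C(x)^{-1}$ in place of $X_k$. For a basis vector, $\{v\}_x=\psi(x)=-\{v\}_x^*$. Each of these
four quantities, evaluated at a sum of vectors, is at most its maximum over the summands. By
(P3),
\begin{align}
[v]_{k-1}&\le(1-1/s_k)\{v\}_{c_k}+[v]_k/s_k&&(k\le m),\label{F-3.6}\\
[v]^*_k&\le(1-s_k)\{v\}^*_{c_k}+s_k[v]^*_{k-1}&&(k>m).\label{F-3.7}
\end{align}
Also, $X_m\ge\lambda^\omega vv^*$ implies $[v]_m^*\le-\omega$. We shall split a vector into
pieces and apply \eqref{F-3.6} or \eqref{F-3.7} to each piece, as in the $J$-method of real
interpolation.

\begin{lemma}\label{L-3.3}
Suppose that $[v]_0\le\{v\}_{d_0}$ for every basis vector $v$, and that $[u]_j^*<0$ for some
$j\ge m$. Then the word is not valid.
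\end{lemma}

\begin{proof}
Let $\eta>0$. For large $\lambda$ the trace of $C(d_0)^{-1/2}X_0C(d_0)^{-1/2}$ is at most
$\lambda^\eta$, so $X_0\le\lambda^\eta C(d_0)$. If the word is valid, Lemma \ref{L-3.1} and
homogeneity give $X_n\le\lambda^{\eta s_1\cdots s_n}C(d_n)$. Since $\eta$ is arbitrary,
$[u]_n^*\ge0$. On the other hand, $\{u\}_x^*=0$ for all $x$, so $[u]_n^*<0$ by \eqref{F-3.7}.
\end{proof}

Now take a word as in Theorem \ref{T-2.5} with $c_i>1$ for some $i\le m$, and put
$t:=c_{m+1}$. Let $I$ be the closed interval with endpoints $t$ and $1$. Put $h:=i$ if $t\le1$,
and $h:=1$ if $t>1$. In both cases $c_h\notin I$, and $c_k\ne t$ for $h\le k\le m$. Choose
$\varepsilon>0$ smaller than $|c_k-t|$ for all these $k$.

Take the basis $u,y$ of $\bC^2$, give $y$ the profile
$$
\psi(x):=\varepsilon-|x-t|-\Lambda\,\mathrm{dist}(x,I),
$$
and put $X_m:=uu^*+\lambda(y-u)(y-u)^*$. Then $[u+y]_m=0$ and $[y]_m=1$. As $\Lambda\to\infty$
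we have $\psi(c_h)\to-\infty$, while $\psi\le\varepsilon$ and $\psi(1)$ stays fixed. So for
large $\Lambda$, \eqref{F-3.6} gives
$$
[y]_k\le\min\{0,\psi(1)\}\qquad(k<h).
$$
For $h\le k\le m$ we have $\{u+y\}_{c_k}=0$, so $[u+y]_{h-1}\le0$. Hence $[u]_{h-1}\le0$, and
then $[u]_0\le0$ by \eqref{F-3.6}.

In the other direction, $[y-u]_m^*\le-1$ and $[y]_m^*\le0$, while $\{y-u\}_t^*=0$ and
$\{y\}_t^*=-\varepsilon$. By \eqref{F-3.7}, both $[y-u]^*_{m+1}$ and $[y]^*_{m+1}$ are negative.
Therefore $[u]^*_{m+1}<0$, and the word is not valid by Lemma \ref{L-3.3}.

\subsection{Case of a unimodal word with $c_j>c_1$ and $d_{j-1}>d_0$}

In this section the word is translated so that $d_0=0$.

\begin{lemma}\label{L-3.4}
Consider a unimodal word with $d_0=0$, $c:=c_1<0$ and $c_2,\dots,c_m\le0$. Suppose that for
some $j>m$,
$$
c_{m+1},\dots,c_{j-1}\le c,\qquad d_{j-1}>0,\qquad
t:=c_j>c,\qquad t\notin\{c_2,\dots,c_m\}.
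$$
Then the word is not valid.
\end{lemma}

\begin{proof}
Choose $t^-<t<t^+$ with $c<t^-\le0$ such that none of $c_2,\dots,c_m$ lies in $(t^-,t^+)$. Put
$R:=|c|+\max_k\{|c_k|,|d_k|\}$. We shall choose large integers $K<L$ and a large number
$\Lambda$, in this order. For integers $i\ge K$ put
$$
\ell_i(x):=ix-1+|c|\max\{i-L,0\}.
$$
At every center and every degree, $|\ell_{i+1}-\ell_i|\le R$. For $i\ge L$ we have
$\ell_i(c)=\ell_L(c)$, and $\ell_i(t^-)$ increases with $i$ in steps of $t^--c$. Let $N$ be the
largest integer with $\ell_N(t^-)\le0$. Then $N\ge L$ and $\ell_N(t)>c-t^-+L(t-t^-)$. So for
large $L$,
\begin{equation}\label{F-3.8}
\ell_i(x)\le0\quad(K\le i\le N,\ x\le t^-),\qquad\ell_N(t)>0.
\end{equation}

Take an orthonormal basis $u,w,y_K,\dots,y_N$. The profile of $u$ is $0$, that of $y_i$ is
$\ell_i$, and that of $w$ is $\psi(x):=\eta(t^+-x)$, where $\eta>0$ is fixed with
$\eta|t^+|\le1$. Put
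$$
g_K:=y_K-u-w,\qquad g_i:=y_i-y_{i-1}\ \ (K<i\le N),\qquad z:=y_K+\dots+y_N,
$$
and define the positive definite matrix
$$
X_m:=uu^*+\lambda^{-\Lambda}ww^*+\sum_{i=K}^N\lambda^{\ell_i(d_m)-R}g_ig_i^*.
$$
Both $u+z$ and $w+z$ are orthogonal to every $g_i$. Hence, for large $\Lambda$,
$$
[u+z]_m=0,\qquad[w+z]_m=-\Lambda,\qquad[y_i]_m\le\ell_i(d_m),\qquad[w]_m\le\ell_K(d_m).
$$

{\it The first hypothesis of Lemma \ref{L-3.3}.}\enspace
The $\ell_i$ are affine, so \eqref{F-3.6} and \eqref{F-2.1} give, for large $\Lambda$,
\begin{equation}\label{F-3.9}
[y_i]_k\le\ell_i(d_k),\qquad[w+z]_k\le-1\qquad(0\le k\le m).
\end{equation}
We claim that $[u+z]_k\le0$ for $0\le k\le m$. Assume this for some $k\ge1$. If $c_k\le t^-$,
then $\{u+z\}_{c_k}\le0$ by \eqref{F-3.8}, and the claim for $k-1$ follows from \eqref{F-3.6}.
Otherwise $c_k\ge t^+$. Then the vector $u-w=(u+z)-(w+z)$ has $[u-w]_k\le0$ and
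$\{u-w\}_{c_k}\le0$. So $[u-w]_{k-1}\le0$, and adding $w+z$ proves the claim for $k-1$.

Next we estimate $z$. By \eqref{F-3.6},
$$
[w]_1\le\max\{\ell_K(d_m),\psi(c_2),\dots,\psi(c_m)\},
$$
and this bound does not depend on $L$. Since $d_1>0$ and $z=(w+z)-w$, we have
$[z]_1\le Ld_1-1=\ell_L(d_1)$ for large $L$. Consider
$$
z':=y_L+\dots+y_N=z-(y_K+\dots+y_{L-1}).
$$
By \eqref{F-3.9} we also have $[z']_1\le\ell_L(d_1)$. Moreover $\{z'\}_c=\ell_L(c)$, so
\eqref{F-3.6} gives $[z']_0\le\ell_L(0)=-1$. As $[y_i]_0\le-1$ for $i<L$, it follows that
$[z]_0\le-1$. Therefore
$$
[u]_0\le0,\qquad[w]_0\le-1\le\psi(0),\qquad[y_i]_0\le\ell_i(0),
$$
as required.

{\it The second hypothesis of Lemma \ref{L-3.3}.}\enspace
By the definition of $X_m$, we have $[u]_m^*\le0$ and $[g_i]_m^*\le R-\ell_i(d_m)$. For
$m<k<j$ we have $\{g_i\}^*_{c_k}\le R-\ell_i(c_k)$. In the case $i=K$ this uses
$\ell_K(c_k)<0<\psi(c_k)$. Hence \eqref{F-3.7} gives $[u]_{j-1}^*\le0$ and
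$$
[g_i]^*_{j-1}\le R-\ell_i(d_{j-1})\le R+1-Kd_{j-1}\le-1,
$$
provided that $K$ is large.

The sum of the $g_i$ is $G:=y_N-u-w$. We have
$$
[G]^*_{j-1}\le-1,\qquad[G+u]^*_{j-1}\le0.
$$
By \eqref{F-3.8} and $\psi(t)>0$, we also have
$$
\{G\}_t^*\le0,\qquad\{G+u\}_t^*=\max\{-\ell_N(t),-\psi(t)\}<0.
$$
So \eqref{F-3.7} shows that $[G]_j^*$ and $[G+u]_j^*$ are both negative. Thus $[u]_j^*<0$, and
Lemma \ref{L-3.3} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T-2.5}}

Sufficiency is in Theorem \ref{T-2.3}. Conversely, assume that the word is valid. By Section
3.3, $c_i\le1$ for $i\le m$, so $1=d_0<\dots<d_m$. Let $l$ be the least index greater than $m$
with $d_l\le1$, and put $l:=n$ if there is no such index.

Suppose that the third line of \eqref{F-2.2} fails for a pair $(i,j)$, and take $j$ minimal.
For $m<k<j$ we have $d_{k-1}>1=d_0$, so $c_k\le c_1=0$ by minimality, and hence
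$d_k<d_{k-1}$. It follows that $d_{k-1}>d_{j-1}>d_{i-1}$. By minimality again, $c_k\le c_i$ for
these $k$.

Consider the word formed by the steps $i,\dots,n$, translated by $-d_{i-1}$. It satisfies the
assumptions of Lemma \ref{L-3.4}. So there are $A>0$ and $0<X_{i-1}\le A^{d_{i-1}}$ with
$X_n\not\le A^{d_n}$. Define $X_{k-1}:=A^{c_k}\mean_{1/s_k}X_k$ for $k=i-1,\dots,1$. By (P1),
$X_0\le A$, which contradicts validity. Thus the third line of \eqref{F-2.2} holds for our
$l$.

Finally, suppose that $d_k>1$ for all $k>m$. By what we have just proved, all centers are at
most $1$. Apply Lemma \ref{L-3.1} to the scalar curve $C(x)=(1+\lambda^{1-x})^{-1}$ with
$X_0=C(1)$. For $x\le1$ we have $\log C(x)/\log\lambda\to x-1$ as $\lambda\to\infty$. Hence
$\log X_n/\log\lambda\to d_n-1>0$ by \eqref{F-2.1}. This contradicts $X_n\le C(d_n)\le1$. So
the second line of \eqref{F-2.2} holds as well.\qed

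\end{document}
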